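\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,thm-restate,mathtools,enumerate}
\usepackage{geometry}
\def\M{{\mathcal M}}
\def\R{{\mathbb R}}
\def\B{{\mathbb B}}
\def\S{{\mathbb S}}
\def\Ri{{\mathcal R}}
\def\K{{\mathcal K}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Resolving the Shadow Conjecture]{Resolving the Shadow Conjecture:
Geometric Manifold Reconstruction from Noisy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

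\begin{document}

\begin{abstract}
The shadow of a Euclidean Vietoris--Rips complex is the union of the convex
hulls of its simplices. Majhi conjectured that the shadow of a sample
Hausdorff--close to a closed submanifold is homotopy equivalent to the
submanifold. We settle the conjecture in every dimension: it is true for
hypersurfaces and false in every higher codimension. For a hypersurface, under
explicit conditions that do not depend on the dimension, the shadow deformation
retracts onto an isotopic copy of the manifold. In codimension two or more,
seven additional points create a spurious homology class, and on a manifold with
a flat piece they can be placed arbitrarily close to it. This happens already
for curves in $\R^3$. We then show that the conjectured conclusion holds with
high probability, in every codimension, when the noise is random and tubular.
The results answer, for submanifolds, three questions of Kawamura, Majhi, and
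Mitra.
\end{abstract}

\maketitle

\section{Introduction}
For a set $S\subset\R^d$ and a scale $\beta>0$, the simplices of the
\emph{Vietoris--Rips complex} $\Ri_\beta(S)$ are the finite subsets of $S$ of
diameter less than $\beta$. This complex is abstract, and its dimension is
usually far larger than $d$. Replacing each simplex by its convex hull brings it
back to the ambient space. The result is the \emph{shadow}
\[
\Sh_\beta(S)=\bigcup_{\sigma\in\Ri_\beta(S)}\conv\sigma\subset\R^d,
\]
which is the image of the piecewise linear \emph{shadow projection}
$p:|\Ri_\beta(S)|\to\R^d$.

The shadow is the most direct way to turn a proximity graph into a shape. Its
topology, however, is hard to control. Simplices that are disjoint in the
complex may cross in $\R^d$, and the crossings can both create and destroy
holes.

\subsection{Motivation}
The theorems of Hausmann \cite{Hausmann} and Latschev \cite{Latschev} recover
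the homotopy type of a closed Riemannian manifold from Vietoris--Rips complexes.
Majhi \cite{Majhi} made Latschev's theorem quantitative. For a closed
submanifold $\M\subset\R^d$ of reach $\tau(\M)$, he proved that
$|\Ri_\beta(S)|\simeq\M$ whenever
\begin{equation}\label{eqn:majhi}
\frac1\zeta\, d_H(\M,S)<\beta\leq
\frac{3(1+2\zeta)(1-14\zeta)}{8(1-2\zeta)^2}\,\tau(\M)
\quad\text{for some }0<\zeta<\tfrac1{14}.
\end{equation}
Such a theorem says nothing about the position of $\M$ in space. His paper
therefore ends with the following conjecture.

\medskip
\noindent\textbf{Shadow Conjecture} \cite[Section 5]{Majhi}\textbf{.}
\emph{If $d_H(\M,S)$ is small enough, then $\Sh_\beta(S)\simeq\M$.}
\medskip

Kawamura, Majhi, and Mitra \cite[Section 1.2]{KMM} recently restated the problem
as three questions, each for all sufficiently small $\beta$.
\begin{enumerate}[(a)]
\item Is the shadow of the Vietoris--Rips complex of $\M$ itself, in the
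Euclidean or the geodesic metric, homotopy equivalent to $\M$?
\item Is $\Sh_\beta(S)\simeq\M$ for all samples $S$ sufficiently close to $\M$?
\item For such samples, is $p:|\Ri_\beta(S)|\to\Sh_\beta(S)$ a homotopy
equivalence?
\end{enumerate}
We answer all three for closed submanifolds. The answer to (a) is yes. The
answer to (b) and (c) depends on the codimension.

\subsection{Related Work}
Chambers, de Silva, Erickson, and Ghrist \cite{CdSEG} proved that $p$ is an
isomorphism on $\pi_1$ for finite planar sets, and that it need not be
surjective on $\pi_1$ in $\R^4$. Adamaszek, Frick, and Vakili \cite{AFV} proved
surjectivity on $\pi_1$ in $\R^3$. Komendarczyk, Majhi, and Mitra \cite{KoMM}
reconstructed planar graphs from shadows taken in a path metric.

The closest work to ours is \cite{KMM}. It establishes versions of (a)--(c) for
homotopy and homology groups after passing to limits in the sample and the
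scale, and it also treats closed curves. It leaves the questions open for a
single sample at a single scale.

For the abstract complex, sampling conditions in terms of the reach also appear
in \cite{ALS,Kim}. Embedded reconstructions of other kinds are well known. They
include unions of balls \cite{NSW} and tangential Delaunay complexes \cite{AL}.
Unions of local convex hulls are used in statistics as well. Divol \cite{Divol}
shows that such a union estimates a submanifold at the minimax rate in the
Hausdorff distance, and Aaron and Bodart \cite{AB} study the topology of a
similar estimator for full-dimensional supports.

\subsection{Our Contribution}
Section~\ref{sec:prelim} collects the geometric facts that we need.
Section~\ref{sec:hyp} proves the conjecture for hypersurfaces. The hypothesis
below is implied by \eqref{eqn:majhi}, and the conclusion recovers the isotopy
class of $\M$ along with its homotopy type.

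\begin{restatable*}[Hypersurface Reconstruction]{theorem}{hyp}\label{thm:hyp}
Let $\M\subset\R^d$ be a closed, connected hypersurface. Let $S\subset\R^d$ be
compact, and suppose that
\[
14\,d_H(\M,S)<\beta\leq\tfrac38\,\tau(\M).
\]
Then $\Sh_\beta(S)$ strongly deformation retracts onto a smooth hypersurface
ambient isotopic to $\M$, and the shadow projection is a homotopy equivalence.
Moreover,
\[
d_H\big(\M,\Sh_\beta(S)\big)\leq\max_{s\in S}\dist(s,\M)+\frac{\beta^2}{3\tau(\M)}.
\]
\end{restatable*}

Section~\ref{sec:fail} disproves the conjecture in all remaining codimensions.
Here $b_2$ denotes the second rational Betti number.

\begin{restatable*}[Failure in Higher Codimension]{theorem}{fail}\label{thm:fail}
Let $\M\subset\R^d$ be a closed, connected submanifold of positive dimension and
of codimension at least two. Let $0<\beta\leq\tau(\M)/150$.
\begin{enumerate}[(i)]
\item There is a finite set $S$ with $d_H(\M,S)<9\beta^2/\tau(\M)$ and
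$b_2(\Sh_\beta(S))>b_2(\M)$.
\item If $\M$ coincides with an affine subspace in some closed ball of radius
$4\beta$ centered on $\M$, then for every $\eps>0$ there is such a set $S$ with
$d_H(\M,S)<\eps$.
\item If in \textup{(ii)} also $\dim\M\geq2$, then $S$ can be chosen to lie on a
submanifold $\M'$ arbitrarily $C^\infty$--close to $\M$, with
$d_H(\M',S)<\eps$.
\end{enumerate}
In each case $\Sh_\beta(S)\not\simeq\M$, and the shadow projection is not a
homotopy equivalence.
\end{restatable*}

Part (i) shows that no condition of the form $d_H(\M,S)<\zeta\beta$ works at all
small scales, for any single manifold of codimension two or more. Part (ii)
refutes even the weakest form of the conjecture, in which the required closeness
may depend on $\M$ and $\beta$ in any way. Manifolds with a flat piece exist in
all dimensions and codimensions, so we obtain a complete classification.

\begin{corollary}[Resolution of the Conjecture]
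Let $1\leq n<d$. The Shadow Conjecture holds for all closed, connected
$n$--dimensional submanifolds of $\R^d$ if and only if $d=n+1$. The same is true
of the statements in \textup{(b)} and \textup{(c)}.
\end{corollary}

The counterexamples use noise that points in carefully chosen directions.
Section~\ref{sec:all} shows that noise spread over all normal directions is
harmless. We write $\M^\nu$ for the closed $\nu$--neighborhood of $\M$.

\begin{restatable*}[Reconstruction under Tubular Noise]{theorem}{tube}\label{thm:tube}
Let $\M\subset\R^d$ be a closed, connected submanifold of dimension
$1\leq n<d$. Let $\beta\leq\tau(\M)/25$ and $0<\nu\leq\beta/14$. Let $S$ consist
of $N$ independent points drawn from a probability density on $\M^\nu$ that is
at least $\alpha>0$ times the uniform density. Put
\[
\eps=\min\Big\{\frac{\beta}{14},\ \frac{\nu\,\tau(\M)}{25\beta}\Big\},
\qquad K=2+\frac{\vol_n(\M)}{\alpha\,\eps^n}.
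\]
There is a constant $C_d$, depending only on $d$, with the following property.
If $0<\gamma<1$ and $N\geq C_dK\log(K/\gamma)$, then with probability at least
$1-\gamma$ the shadow $\Sh_\beta(S)$ strongly deformation retracts onto $\M$ and
the shadow projection is a homotopy equivalence.
\end{restatable*}

For $\nu\geq2\beta^2/\tau(\M)$ we have $\eps=\beta/14$, so a sample size of
order $\beta^{-n}\log(1/\beta)$ suffices. This range includes the noise level of
Theorem~\ref{thm:fail}(i).

Section~\ref{sec:all} also gives a deterministic repair of the shadow in every
codimension (Corollary~\ref{cor:repair}) and answers question (a)
(Proposition~\ref{prop:hausmann}). Finally, it shows that the only possible
defects for a curve in $\R^3$ are cavities (Proposition~\ref{prop:curves}).

\section{Preliminaries}\label{sec:prelim}
Throughout, $\M\subset\R^d$ is a closed, connected, smooth submanifold of
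dimension $1\leq n<d$. The open Euclidean ball is denoted by $\B(z,r)$.

\subsection{Complexes and Shadows}
We regard a point of $|\Ri_\beta(S)|$ as a probability measure $\mu$ on $S$
whose support is a simplex. The shadow projection is then the barycenter map
$p(\mu)=\sum_s\mu(s)\,s$. Infinite complexes carry the weak topology.

Two classical facts are used. The first is \emph{Jung's theorem} \cite{DGK}: a
finite Euclidean set of diameter less than $\beta$ lies in a closed ball of
radius less than $\beta/\sqrt2$, whose center is in the convex hull of the set.
The second is the \emph{carrier lemma} \cite[Lemma 10.1]{Bjorner}. Suppose that
each simplex $\sigma$ of a complex is assigned a contractible subspace
$\K_\sigma$ of a space $X$, monotonically in $\sigma$. Then any two maps to $X$
that send each $|\sigma|$ into $\K_\sigma$ are homotopic.

\subsection{The Reach}
The \emph{reach} $\tau=\tau(\M)$ is the largest number such that every point at
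distance less than $\tau$ from $\M$ has a unique nearest point in $\M$. Let
$\pi$ denote the nearest point projection, which is smooth on this open tube.
For $x\in\M$ and $z\in\R^d$, write
\[
z=x+u_x(z)+w_x(z),\qquad u_x(z)\in T_x\M,\quad w_x(z)\in T_x^\perp\M.
\]
The following facts are due to Federer \cite[Theorem 4.8]{Federer}.
\begin{enumerate}[(R1)]
\item The fiber $\pi^{-1}(x)$ is the open normal disc of radius $\tau$ at $x$.
For a unit normal $e$ at $x$ and $0<r\leq\tau$, the ball $\B(x+re,r)$ misses
$\M$. Consequently, $\norm{w_x(q)}\leq\norm{q-x}^2/(2\tau)$ for $q\in\M$.
\item For $r<\tau$, the map $\pi$ is $\frac{\tau}{\tau-r}$--Lipschitz on $\M^r$.
\end{enumerate}
The next two propositions are elementary consequences of (R1). Their proofs are
in the Appendix.

\begin{proposition}[Local Geometry]\label{prop:local}
Let $x\in\M$.
\begin{enumerate}[(i)]
\item Let $0\leq\delta<r\leq\tau$ and $z\in\M^\delta$. If
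$\norm{u_x(z)}\leq r-\delta$ and $\norm{w_x(z)}\leq r$, then
\[
\norm{w_x(z)}\leq r-\sqrt{(r-\delta)^2-\norm{u_x(z)}^2}.
\]
\item For every $v\in T_x\M$ with $\norm v<\tau$, there is $q\in\M$ with
$u_x(q)=v$ and
\[
\norm{w_x(q)}\leq\tau-\sqrt{\tau^2-\norm v^2}\leq\norm v^2/\tau.
\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Barycenters]\label{prop:bary}
Let $\beta\leq3\tau/8$ and $0\leq\delta\leq\beta/14$. Let $\mu$ be a finitely
supported probability measure on $\M^\delta$, with barycenter $y$ and variance
$V=\sum_s\mu(s)\norm{s-y}^2$.
\begin{enumerate}[(i)]
\item If $V\leq\beta^2/2$, then
$\dist(y,\M)\leq\delta+V/(1.9\,\tau)<0.18\,\beta$.
\item If $\supp\mu$ has diameter less than $\beta$, then $V<\beta^2/2$, and
$\norm{s-\pi(y)}<\beta+\delta$ for every $s\in\supp\mu$.
\end{enumerate}
\end{proposition}

\section{Hypersurface Reconstruction}\label{sec:hyp}
In this section $S$ is compact and
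\begin{equation}\label{eqn:sampling}
d_H(\M,S)<\eps\leq\frac{\beta}{14},\qquad\beta\leq\frac38\,\tau.
\end{equation}
By Proposition~\ref{prop:bary}, the shadow lies in $\M^{0.18\beta}$, so $\pi$ is
defined on it. We study the shadow through the fibers of $\pi$. The three lemmas
below hold in every codimension.

\subsection{A Copy of the Manifold inside the Shadow}
We first construct a section of $\pi$, using the maximum entropy weights of
Arroyo and Ortiz \cite{AO}.

\begin{lemma}[Section]\label{lem:section}
There is a continuous map $x\mapsto\mu_x$ from $\M$ to $|\Ri_\beta(S)|$ such
that $\supp\mu_x\subset\B(x,2.1\eps)$, the map $g(x)=p(\mu_x)$ is smooth, and
$\pi\circ g=\mathrm{id}$. The image $g(\M)\subset\Sh_\beta(S)$ is a smooth
submanifold ambient isotopic to $\M$.
\end{lemma}
\begin{proof}
Choose a finite $S_0\subset S$ with $d_H(\M,S_0)<\eps$. For $s\in S_0$, let
$\phi_s\geq0$ be a smooth function on $\R^d$ that is positive exactly on
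$\B(s,2.1\eps)$. For $x\in\M$, define
\[
f_x(\theta)=\sum_{s\in S_0}\phi_s(x)\exp\ip{\theta}{s-x},\qquad\theta\in T_x\M.
\]
Let $e\in T_x\M$ be a unit vector. Proposition~\ref{prop:local}(ii) gives
$q\in\M$ with $u_x(q)=\eps e$ and $\norm{q-x}\leq\eps+\eps^2/\tau<1.1\eps$. A
point $s\in S_0\cap\B(q,\eps)$ then satisfies $\phi_s(x)>0$ and $\ip{e}{s-x}>0$.
Since $e$ is arbitrary, $f_x$ is proper and has positive definite Hessian. Its
unique minimizer $\theta(x)$ depends smoothly on $x$ by the implicit function
theorem. Put
\[
\mu_x(s)=\frac{\phi_s(x)\exp\ip{\theta(x)}{s-x}}{f_x(\theta(x))}.
\]
The support of $\mu_x$ has diameter less than $4.2\eps<\beta$. The equation
$\nabla f_x(\theta(x))=0$ says that $u_x(g(x))=0$. As $\norm{g(x)-x}<\tau$, we
get $\pi(g(x))=x$.

For $0\leq t\leq1$, the map $x\mapsto x+t(g(x)-x)$ is a smooth section of $\pi$,
hence an embedding. The isotopy extension theorem gives the last claim.
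\end{proof}

\begin{lemma}[The Abstract Complex]\label{lem:abstract}
The map $\pi\circ p:|\Ri_\beta(S)|\to\M$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Rescale so that $\beta=1$ and $\tau\geq8/3$. The map $x\mapsto\mu_x$ is a right
inverse of $\pi\circ p$. It remains to show that $\mu\mapsto\mu_{\pi(p(\mu))}$
is homotopic to the identity.

For a simplex $\sigma$, let $\K_\sigma$ be the full subcomplex on the points of
$S$ at distance less than $2.1\eps$ from $\pi(\conv\sigma)$. The assignment is
monotone, and both maps send $|\sigma|$ into $|\K_\sigma|$. Let
$c\in\conv\sigma$ be the center given by Jung's theorem. By (R2), every point of
$\pi(\conv\sigma)$ is within
\[
\frac{\tau}{\tau-0.18}\cdot\frac1{\sqrt2}<0.76
\]
of $\pi(c)$. Take $s^*\in S\cap\B(\pi(c),\eps)$. It is a vertex of $\K_\sigma$,
and its distance to every other vertex is less than $0.76+3.1\eps<1$. So
$\K_\sigma$ is a cone, and the carrier lemma applies.
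\end{proof}

\subsection{The Fibers of the Shadow}
The next lemma is the key step. We move a measure within a fiber until its
variance is minimal, and show that a minimizer must be supported very close to
$x$. The link between minimal variance and empty spheres is the one familiar
from Delaunay triangulations \cite{Rajan}.

\begin{lemma}[Connected Fibers]\label{lem:fibers}
For every $x\in\M$, the set $\Sh_\beta(S)\cap\pi^{-1}(x)$ is non-empty and
path-connected.
\end{lemma}
\begin{proof}
The fiber contains $g(x)$. Any two of its points lie in the shadow of a finite
subset of $S$ that still satisfies \eqref{eqn:sampling}, so we may assume that
$S$ is finite. We also take $\beta=1$ and $\eps=1/14$, and we write $u,w$ for
$u_x,w_x$.

It suffices to show that $F=(\pi\circ p)^{-1}(x)$ is path-connected. The set $F$
meets each closed simplex in a compact convex set. Hence its components are
compact and path-connected.

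Let $S_x=S\cap\B(x,2)$. Call a probability measure on $S_x$ \emph{balanced} if
$\sum_s\mu(s)u(s)=0$. By Proposition~\ref{prop:bary}(ii) and (R1), $F$ consists
exactly of the balanced measures whose support is a simplex.
Proposition~\ref{prop:local}(i), with $r=8/3$ and $\delta=1/14$, gives for
$s\in S_x$
\begin{equation}\label{eqn:heights}
\norm{u(s)}\leq1\ \Rightarrow\ \norm{w(s)}<0.28,\qquad
\norm{u(s)}\leq0.85\ \Rightarrow\ \norm{w(s)}<0.22.
\end{equation}
For $c\in T_x\M$ with $\norm c\leq1/\sqrt2$, put
\[
N(c)=\{s\in S_x:\norm{u(s)-c}<1/7\}.
\]
Since $1/\sqrt2+1/7<0.85$, the second bound in \eqref{eqn:heights} applies to
$N(c)$. Its diameter is thus at most $\sqrt{(2/7)^2+0.44^2}<1$. In particular,
the balanced measures on $N(0)$ form a convex subset of $F$. We show that every
component $C$ of $F$ meets this subset.

Let $\mu$ minimize $E(\mu)=\sum_s\mu(s)\norm{u(s)}^2$ over $C$, and let
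$\sigma=\supp\mu$. By Jung's theorem, $u(\sigma)$ lies in a closed ball of
radius less than $1/\sqrt2$ about some $c\in\conv u(\sigma)$. Because
$0\in\conv u(\sigma)$, we have $\norm c<1/\sqrt2$, and $\norm{u(s)}<1$ for
$s\in\sigma$. For $s\in\sigma$ and $s'\in N(c)$, \eqref{eqn:heights} now yields
\[
\norm{s-s'}^2<0.85^2+(0.28+0.22)^2<1.
\]
So $\sigma\cup N(c)$ is a simplex. The balanced measures on it form a convex
subset of $C$, over which $\mu$ minimizes the linear function $E$. By linear
programming duality, there is an affine function $\ell$ on $T_x\M$ with
$\norm{u(s)}^2\geq\ell(u(s))$ on $\sigma\cup N(c)$ and with equality on
$\sigma$. Completing the square gives $z\in T_x\M$ and $R\geq0$ such that
\begin{equation}\label{eqn:empty}
\norm{u(s)-z}=R\ \text{ for }s\in\sigma,\qquad
\norm{u(s)-z}\geq R\ \text{ for }s\in N(c).
\end{equation}
By convexity, $\norm{c-z}\leq R$ and $\norm z\leq R$.

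Suppose that $R\geq\eps$. Moving $c$ toward $z$ by at most $\eps$, we find $v$
with $\norm{v-c}\leq\eps$ and $\norm{v-z}\leq R-\eps$. As $\norm v<0.78$,
Proposition~\ref{prop:local}(ii) gives $q\in\M$ with $u(q)=v$ and
$\norm{q-x}<1.1$. Choose $s\in S\cap\B(q,\eps)$. Then $s\in N(c)$ and
$\norm{u(s)-z}<R$, contradicting \eqref{eqn:empty}.

Therefore $R<\eps$. It follows that $\norm{u(s)}\leq2R<1/7$ on $\sigma$, which
means $\sigma\subset N(0)$.
\end{proof}

\subsection{Homotopy Equivalence}
In codimension one, a connected fiber is an interval.

\hyp
\begin{proof}
Take $\eps=\beta/14$. By Lemmas~\ref{lem:section} and~\ref{lem:fibers}, the
fiber of the shadow over $x$ is an interval of the normal line that contains
$g(x)$. Hence
\[
(y,t)\mapsto(1-t)\,y+t\,g(\pi(y))
\]
is a strong deformation retraction of $\Sh_\beta(S)$ onto $g(\M)$. In
particular, $\pi:\Sh_\beta(S)\to\M$ is a homotopy equivalence. By
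Lemma~\ref{lem:abstract}, so is $p$. The Hausdorff bound follows from
Proposition~\ref{prop:bary}, since every fiber is non-empty.
\end{proof}

The same homotopy shows that, in any codimension, spurious features of the
shadow are short-lived.

\begin{proposition}[Persistence]\label{prop:persist}
Assume \eqref{eqn:sampling} and $\beta'=\beta+4\eps\leq3\tau/8$. The inclusion
$\Sh_\beta(S)\hookrightarrow\Sh_{\beta'}(S)$ is homotopic to $g\circ\pi$. Its
image on each homotopy or homology group is isomorphic to the corresponding
group of $\M$.
\end{proposition}
\begin{proof}
Let $y=p(\mu)$ and $x=\pi(y)$. By Proposition~\ref{prop:bary}(ii), the set
$\supp\mu\cup\supp\mu_x$ has diameter less than $\beta+3.1\eps$. So the segment
$[y,g(x)]$ lies in $\Sh_{\beta'}(S)$. The identity $\pi\circ g=\mathrm{id}$
holds at both scales. It makes $\pi_*$ surjective and $g_*$ injective.
\end{proof}

\section{Failure in Higher Codimension}\label{sec:fail}
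In codimension two, a connected fiber can have holes. We now arrange for such
holes to form a homology class. Throughout this section $\beta=1$.

\subsection{A Configuration of Eight Points}
Use coordinates $(X,Y,Z)$ on $\R^3$. For a small $t>0$ and $0<\lambda\leq1$, put
\begin{align*}
m&=(-t,\,0,\,0), & c_\pm&=(-2t^3,\,\pm t,\,0),\\
a&=(0,\,0,\,0), & a'&=(-5t^7,\,t^5,\,0),\\
b&=(-\xi,\,-6t^2,\,2\lambda t^2), & b'&=(-\xi',\,-4t^2,\,\lambda t^2),\\
f&=(1-t/2,\,0,\,2\lambda t^2),
\end{align*}
where $\xi,\xi'>0$ are determined by
\[
\norm b^2=1-t^7,\qquad\norm{b'}^2=1+t^7.
\]
Thus $\xi,\xi'=1+O(t^4)$. All error terms are uniform in $\lambda$. The
parameter $\lambda$ is needed only for Theorem~\ref{thm:fail}(iii).

The triangles $mab$ and $ma'b'$ cross each other. Together with the triangle
$maa'$, they form a funnel whose tip is $m$. The simplex $\{a,a',c_+,c_-,f\}$
plugs the mouth of the funnel, and the distances are tuned so that nothing fills
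it.

\begin{lemma}[The Configuration]\label{lem:config}
The following hold for all sufficiently small $t$.
\begin{enumerate}[(i)]
\item The sets $\{m,a,a'\}$, $\{m,a,b\}$, $\{m,a',b'\}$, and
$\{a,a',c_+,c_-,f\}$ have diameter less than $1$.
\item The pairs $\{a,b'\}$, $\{a',b\}$, $\{c_\pm,b\}$, and $\{c_\pm,b'\}$ are at
distance greater than $1$.
\item The first coordinate of $f$ exceeds $-t$ by more than $1$. The first
coordinates of $b$ and $b'$ fall below $t$ by more than $1$.
\item Some point $y$ of the open segment $(a',b')$ lies in both
$\conv\{m,a,b\}$ and $\conv\{a,c_+,c_-,f\}$. It satisfies $Z(y)>0$ and
$X(y)=O(t^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\ip{a'}{b}=-t^7+O(t^{11})$, $\ip{a'}{b'}=t^7+O(t^{11})$, and
$\norm{a'}^2=O(t^{10})$. Therefore
\[
\norm{a'-b}^2=1+t^7+O(t^{10}),\qquad\norm{a'-b'}^2=1-t^7+O(t^{10}).
\]
The distances from $a$ to $b$ and $b'$ were prescribed. For $v\in\{b,b'\}$ and
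$v'\in\{a,a',c_\pm\}$,
\[
\norm{m-v}^2=1-2t+O(t^2),\quad\norm{c_\pm-v}^2=1+t^2+O(t^3),\quad
\norm{f-v'}^2=1-t+O(t^2).
\]
The points $m,a,a',c_\pm$ are within $O(t)$ of one another. This proves (i) and
(ii), and (iii) is immediate.

For (iv), let $\rho=t^3/(1+t^3)$, so that $(1-\rho)t^3=\rho$. Put
\[
y=(1-\rho)a'+\rho b'=\big(-\rho(1+O(t^4)),\ -3\rho t^2,\ \lambda\rho t^2\big).
\]
The last two coordinates of $y-\frac\rho2b$ vanish, and
\[
y=\tfrac\rho2\,b+\kappa\,m,\qquad\kappa=\tfrac12t^2+O(t^5).
\]
The last coordinate of $y-\frac\rho2f$ vanishes, and the first two are
$-\frac32t^3+O(t^4)$ and $O(t^5)$. Hence
\[
y=\tfrac\rho2\,f+\kappa_+c_++\kappa_-c_-,\qquad\kappa_\pm=\tfrac38+O(t).
\]
In both expressions the coefficients are positive and sum to less than $1$. The
remaining weight is placed at $a=0$.
\end{proof}

Let $\Delta=\conv\{m,a,a',y\}$, and let $z$ be its barycenter. This tetrahedron
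is non-degenerate, since $m,a,a'$ span the plane $Z=0$ and $Z(y)>0$. For small
$t$,
\begin{equation}\label{eqn:z}
-t<X(z)<-2t^3,\qquad Z(z)>0.
\end{equation}

\subsection{A Spurious Homology Class}
We now plant the configuration near an arbitrary manifold.

\fail
\begin{proof}
Rescale so that $\beta=1$ and $\tau\geq150$. Fix $o\in\M$, which in (ii) and
(iii) is the center of the given ball.

\emph{Step 1: the sample.} Let $D$ be the closed disc of radius $4$ about $o$ in
$o+T_o\M$, and put
\[
\M^\flat=\big(\M\setminus\overline{\B(o,4)}\big)\cup D.
\]
By (R1) and Proposition~\ref{prop:local}(ii), $d_H(\M,\M^\flat)<8.1/\tau$. In
(ii) and (iii), we have $\M^\flat=\M$.

Choose a unit vector $e_1\in T_o\M$ and orthonormal normals $\nu_1,\nu_2$ at
$o$. Define an isometric embedding $\iota:\R^3\to\R^d$ and an affine map
$\Pi:\R^d\to\R^3$ by
\[
\iota(X,Y,Z)=o+Xe_1+Y\nu_1+Z\nu_2,\qquad
\Pi(o+v)=\big(\ip v{e_1},\ip v{\nu_1},\ip v{\nu_2}\big).
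\]
We use only three properties of $\Pi$. It is a left inverse of $\iota$, it maps
$D$ into the $X$--axis, and its first coordinate $X$ is $1$--Lipschitz. We
identify $\R^3$ with its image under $\iota$.

Let $S_0\subset\M^\flat$ be a finite $3t$--dense set that contains $m$ and whose
points in $D$ all satisfy $|X|\geq t$. Put
\[
S=S_0\cup\{a,a',b,b',c_+,c_-,f\}.
\]
The seven added points are within $2t$ of $D$, so $d_H(\M^\flat,S)\leq3t$. For
small $t$, this gives the Hausdorff bounds in (i) and (ii). It also gives
$d_H(\M,S)<1/14$, so the lemmas of Section~\ref{sec:hyp} apply.

\emph{Step 2: the shadow contains $\partial\Delta$.} By
Lemma~\ref{lem:config}(iv), the faces $maa'$, $may$, $ma'y$, and $aa'y$ lie,
respectively, in the convex hulls of the four simplices of
Lemma~\ref{lem:config}(i).

\emph{Step 3: no simplex $\sigma\subset\B(o,4)$ has $z\in\conv\Pi(\sigma)$.}
Suppose that $\sigma$ is such a simplex. Its vertices in $S_0$ lie in $D$, so
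they project to points of the $X$--axis with $|X|\geq t$. Since $Z(z)>0$, the
simplex contains one of $b,b',f$.

If $f\in\sigma$, then no vertex has $X\leq-t$, by Lemma~\ref{lem:config}(iii).
All vertices then have $X\geq-2t^3$, contradicting \eqref{eqn:z}.

So $f\notin\sigma$, and $\sigma$ contains $b$ or $b'$. By
Lemma~\ref{lem:config}(ii) and (iii), it contains neither of $c_\pm$ and no
point with $X\geq t$. Since $X(z)>-t$, it must contain $a$ or $a'$.

Suppose that $a\in\sigma$. Then $b'\notin\sigma$, so $b\in\sigma$, and so
$a'\notin\sigma$. Thus $\Pi(\sigma)$ lies in the plane spanned by the $X$--axis
and $b$. This is the plane of the face $may$, which does not contain $z$.

Otherwise $a'\in\sigma$ and $a,b\notin\sigma$. Apart from $a'$ and $b'$, the
points of $\Pi(\sigma)$ lie on the ray $X\leq-t$ of the axis. This ray starts at
$m$ and points away from $a$. The plane of the face $ma'y$ contains $m,a',b'$.
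Therefore $\Pi(\sigma)$ lies in the closed half-space, bounded by this plane,
that does not contain $a$. But $z$ lies strictly on the same side as $a$. Both
cases are impossible, which proves the claim.

\emph{Step 4: the homology class.} Define $\Phi:\Sh_1(S)\to\R^3$ by
\[
\Phi(v)=\begin{cases}\Pi(v),&\norm{v-o}\leq3,\\
(X(v),0,0),&\norm{v-o}\geq3.\end{cases}
\]
If $v\in\conv\sigma$ and $\norm{v-o}=3$, then all vertices of $\sigma$ are at
distance between $2$ and $4$ from $o$. They therefore lie in $D$, and the two
formulas agree. So $\Phi$ is continuous. By Step 3 and \eqref{eqn:z}, it misses
$z$.

The map $\Phi$ is the identity on $\partial\Delta$, which surrounds $z$. Hence
$[\partial\Delta]\neq0$ in $H_2(\Sh_1(S);\mathbb Q)$. On the other hand, $\pi$
is defined on all of $\Delta$, so $\pi_*[\partial\Delta]=0$. By
Lemma~\ref{lem:section}, the map
\[
\pi_*:H_2(\Sh_1(S);\mathbb Q)\to H_2(\M;\mathbb Q)
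\]
is surjective. The shadow is a compact polyhedron, so $b_2(\Sh_1(S))>b_2(\M)$.
Since $|\Ri_1(S)|\simeq\M$ by Lemma~\ref{lem:abstract}, the shadow projection is
not a homotopy equivalence. This proves (i) and (ii).

\emph{Step 5: removing the noise.} Let $n\geq2$, and take a unit vector
$e_2\in T_o\M$ orthogonal to $e_1$. For $0<\theta<\pi/2$, replace $\nu_1$ by
$(\cos\theta)e_2+(\sin\theta)\nu_1$ in the definition of $\iota$. Replace the
second coordinate of $\Pi$ by $\ip v{\nu_1}/\sin\theta$. The three properties of
$\Pi$ still hold, so Steps 1--4 remain valid.

Fix $t$ and let $\theta,\lambda\to0$. The seven added points $s_i$ converge to
seven distinct points $s_i^0\in D\subset\M$, all different from $m$. Choose
$S_0$, independently of $\theta$ and $\lambda$, to avoid these limits. Take
smooth bump functions $\chi_i$ with disjoint supports missing $S_0$, and with
$\chi_i(s_i^0)=1$. The map
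\[
\Psi(v)=v+\sum_i\chi_i(v)\,(s_i-s_i^0)
\]
converges to the identity in $C^\infty$, so it is eventually a diffeomorphism.
It fixes $S_0$ and sends $s_i^0$ to $s_i$. The submanifold $\M'=\Psi(\M)$
therefore contains $S$, and (iii) follows.
\end{proof}

\begin{remark}
The construction can be repeated at $k$ points of $\M$ whose mutual distances
exceed $8\beta$. The map $\Phi$ of one copy sends the cycles of the other copies
into a line, so the $k$ classes are independent. The excess
$b_2(\Sh_\beta(S))-b_2(\M)$ can thus be of order $\beta^{-n}$.
\end{remark}

\begin{remark}
General position does not help. Choose $S_0$ so that no two points of $S$ are at
distance exactly $\beta$. Replace each point of $S$ by the vertices of a tiny
$d$--simplex containing it in its interior, and let $S'$ be any sufficiently
small perturbation of the result. Then $\Sh_\beta(S')$ contains $\Sh_\beta(S)$
and lies in a neighborhood that retracts onto it. So
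$b_2(\Sh_\beta(S'))\geq b_2(\Sh_\beta(S))$, and the counterexamples include an
open set of samples.
\end{remark}

\section{Reconstruction in Every Codimension}\label{sec:all}

\subsection{Samples that Surround the Manifold}
The samples of Section~\ref{sec:fail} are flat except at seven points. We now
show that a little thickness in all normal directions prevents every defect. The
distance estimate in the proof is a variant of the one in Latschev's crushing
argument \cite[Lemma 2.1]{Latschev}.

\begin{lemma}[Star-shaped Fibers]\label{lem:star}
Let $S\subset\M^\nu$ be a finite set satisfying \eqref{eqn:sampling}, where
$\nu\leq\eps$. Suppose that
\begin{equation}\label{eqn:surround}
q\in\conv\big(S\cap\B(q,\eps)\big)\quad\text{whenever}\quad
\dist(q,\M)\leq5\eps\Big(\frac\nu\beta+\frac\beta\tau\Big).
\end{equation}
Then $[y,\pi(y)]\subset\Sh_\beta(S)$ for every $y\in\Sh_\beta(S)$. Consequently,
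the shadow strongly deformation retracts onto $\M$, and the shadow projection is
a homotopy equivalence.
\end{lemma}
\begin{proof}
Take $\beta=1$. Let $y=p(\mu)$, $\sigma=\supp\mu$, and $x=\pi(y)$. Let $s_0$ be
a vertex of $\sigma$ farthest from $x$. By Proposition~\ref{prop:bary}(ii),
$R=\norm{s_0-x}<1+\eps$. Put
\[
r=5\eps,\qquad q=(1-r)x+rs_0.
\]
The measure $(1-r)\delta_x+r\delta_{\pi(s_0)}$ is supported on $\M$ and has
variance at most $r(1+2\eps)^2\leq1.31\,r<1/2$. By
Proposition~\ref{prop:bary}(i), its barycenter is within $r/\tau$ of $\M$. Hence
$\dist(q,\M)\leq r(\nu+1/\tau)$. By \eqref{eqn:surround}, $q$ is the barycenter
of a probability measure $\mu'$ on $N=S\cap\B(q,\eps)$.

For $s\in\sigma$, we compute
\begin{align*}
\norm{q-s}^2&=(1-r)\norm{x-s}^2+r\norm{s_0-s}^2-r(1-r)R^2\\
&\leq(1-r)^2R^2+r\\
&\leq1-3\eps+6\eps^2+40\eps^3+25\eps^4\\
&<(1-\eps)^2,\quad\text{since }\eps\leq1/14.
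\end{align*}
So $\sigma\cup N$ is a simplex. Because $\mu(s_0)>0$, for all small $\kappa>0$
the combination
\[
\big(1-\kappa(1-r)\big)\mu-\kappa r\,\delta_{s_0}+\kappa\mu'
\]
is a probability measure on this simplex. Its barycenter is
$y+\kappa(1-r)(x-y)$.

Every point of the shadow can therefore be moved a little toward its projection
without leaving the shadow. The shadow is compact, so it contains the whole
segment $[y,x]$. The straight-line homotopy is the required retraction, and
Lemma~\ref{lem:abstract} gives the statement about $p$.
\end{proof}

Random tubular noise produces \eqref{eqn:surround} with high probability.

\tube
\begin{proof}
Our hypotheses give $\nu\leq\eps$ and
\[
5\eps\Big(\frac\nu\beta+\frac\beta\tau\Big)\leq\frac{5\nu}{14}+\frac\nu5<0.6\,\nu,
\qquad\frac{\eps^2}\tau\leq\frac\nu{350}.
\]
Let $q\in\M^{0.6\nu}$ and $x=\pi(q)$. Consider the set
\[
Q=\big\{q+v+w:\ v\in T_x\M,\ w\in T_x^\perp\M,\ \norm v\leq\eps/2,\
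\norm w\leq\nu/5\big\}.
\]
It lies in $\B(q,\eps)$. It also lies in $\M^\nu$, because
$\dist(x+v,\M)\leq\norm v^2/\tau$ by Proposition~\ref{prop:local}(ii). As $Q$ is
symmetric about $q$, every closed half-space $H$ with $q\in\partial H$ contains
half of its volume.

The principal curvatures of $\M$ are at most $1/\tau$ in absolute value
\cite[Proposition 6.1]{NSW}. So $\vol_d(\M^\nu)$ is at most
$\nu^{d-n}\vol_n(\M)$ times a constant depending on $d$. It follows that
$H\cap\B(q,\eps)$ has probability at least $c_d/K$, for some $0<c_d\leq1$.

Intersections of a ball with a half-space form a class whose VC dimension is
bounded in terms of $d$. We apply the net theorem of \cite{HW,BEHW}. For a class
of VC dimension $D$ and $0<\kappa\leq1/2$, it states that
$O\big(\kappa^{-1}(D\log\kappa^{-1}+\log\gamma^{-1})\big)$ independent points
meet every member of probability at least $\kappa$, with probability at least
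$1-\gamma$. Taking $\kappa=c_d/K$, we find that $S$ meets all the sets
$H\cap\B(q,\eps)$ with the stated probability.

On this event, no hyperplane strictly separates $q$ from $S\cap\B(q,\eps)$,
which proves \eqref{eqn:surround}. Almost surely $S$ lies in the interior of
$\M^\nu$, so \eqref{eqn:sampling} holds as well. Lemma~\ref{lem:star} finishes
the proof.
\end{proof}

The missing thickness can also be added by hand. This repairs the conjecture for
arbitrary noise, without any estimate of tangent spaces.

\begin{corollary}[Deterministic Repair]\label{cor:repair}
Let $S$ be finite, with $d_H(\M,S)<\delta\leq\beta/200$ and $\beta\leq\tau/50$.
Let $P\subset\R^d$ be any finite set with
$\B(0,2\delta)\subset\conv P\subset\B(0,3\delta)$. Then $\Sh_\beta(S+P)$
strongly deformation retracts onto $\M$.
\end{corollary}
\begin{proof}
A point $q\in\M^\delta$ is at distance less than $2\delta$ from some $s\in S$.
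Then $q\in\conv(s+P)$ and $s+P\subset\B(q,5\delta)$. Apply Lemma~\ref{lem:star}
to $S+P$ with $\nu=4\delta$ and $\eps=5\delta$, noting that
$25\delta(4\delta/\beta+\beta/\tau)\leq\delta$.
\end{proof}

\subsection{The Shadow of the Manifold Itself}
We next answer question (a).

\begin{proposition}[Hausmann's Theorem for Shadows]\label{prop:hausmann}
For $\beta\leq3\tau/8$, the shadow $\Sh_\beta(\M)$ strongly deformation retracts
onto $\M$. For all sufficiently small $\beta$, the same holds when the
Vietoris--Rips complex is formed with the geodesic metric $d_\M$.
\end{proposition}
\begin{proof}
Let $y=p(\mu)$ and $x=\pi(y)$. It is enough to show that $\supp\mu\cup\{x\}$ is
a simplex, for then $[y,x]$ lies in the shadow. In the Euclidean metric, this is
Proposition~\ref{prop:bary}(ii) with $\delta=0$.

For the geodesic metric and $s\in\M$, put
\[
G_s(v)=d_\M(s,\pi(v))^2+\dist(v,\M)^2.
\]
This function is smooth in $(s,v)$ near the diagonal, and its Hessian at $v=s$
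is twice the identity. By compactness, there is $0<\beta_0\leq3\tau/8$ such that
each $G_s$ is convex on $\B(s,\beta_0)$. For $\beta\leq\beta_0$ and
$s\in\supp\mu$, Jensen's inequality gives
\[
d_\M(s,x)^2\leq G_s(y)\leq\sum_{s'}\mu(s')\,d_\M(s,s')^2<\beta^2.\qedhere
\]
\end{proof}

\subsection{Curves}
For curves we can say more. A \emph{cavity} of the shadow is a bounded component
of its complement. The proof of the next result is in the Appendix.

\begin{proposition}[Curves]\label{prop:curves}
Let $n=1$, and let $S$ be a finite set satisfying \eqref{eqn:sampling}.
\begin{enumerate}[(i)]
\item If $S\subset\M$, then $\Sh_\beta(S)$ strongly deformation retracts onto
the polygon that joins consecutive sample points.
\item If $d=3$ and the shadow has $k$ cavities, then
$\Sh_\beta(S)\simeq\S^1\vee\bigvee_k\S^2$. The union of the shadow with its
cavities is homotopy equivalent to $\M$ via $\pi$.
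\end{enumerate}
\end{proposition}

Part (i) should be compared with the treatment of closed curves in \cite{KMM}.
We include it because it completes the picture for noise-free samples. The reach
is stable under $C^2$--small deformations \cite[Theorem 4.19]{Federer}. So by
Theorems~\ref{thm:hyp} and~\ref{thm:fail}(iii), a sampling condition in terms of
the reach can guarantee a faithful shadow of $S\subset\M$ exactly when $n=1$ or
$d=n+1$.

\section{Conclusion}
The fibers of the shadow over a submanifold are always connected. This is enough
for a faithful reconstruction in codimension one, and it is not enough in any
higher codimension. There the shadow becomes faithful once the sample surrounds
the manifold, as random tubular samples do. In $\R^3$, the shadow reconstructs
every closed surface, and it reconstructs every closed curve after its cavities
are filled.

Some finer questions remain. Our counterexamples with arbitrarily small noise
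use a flat piece. We do not know whether a particular curved manifold, such as a
round circle in $\R^3$, can have an unfaithful shadow when the noise is much
smaller than $\beta^2/\tau$. We also do not know how noise-free random samples
behave when both the dimension and the codimension are at least two. Finally, we
have not tried to optimize the constants in Theorem~\ref{thm:hyp}.

\appendix
\section{Additional Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
(i) Choose a unit normal $e$ with $w_x(z)=\norm{w_x(z)}\,e$. By (R1), the point
$z$ is at distance at least $r-\delta$ from $x+re$. That is,
\[
\norm{u_x(z)}^2+\big(r-\norm{w_x(z)}\big)^2\geq(r-\delta)^2,
\]
and the claim follows because $\norm{w_x(z)}\leq r$.

(ii) Let $A$ be the open subset of $\M$ on which $\norm{u_x}<\tau$ and
$\norm{w_x}<\tau$. By (i), we have
$\norm{w_x}\leq\tau-\sqrt{\tau^2-\norm{u_x}^2}$ on $A$. Hence $u_x$ is a proper
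map from $A$ to the open $\tau$--ball of $T_x\M$. The only preimage of $0$ is
$x$, where the differential is the identity. So $u_x$ has degree one modulo two
and is surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bary}]
We use the identity
\begin{equation}\label{eqn:variance}
\sum_s\mu(s)\norm{s-v}^2=V+\norm{y-v}^2,\qquad v\in\R^d.
\end{equation}

(i) Let $h=\dist(y,\M)$, which we may assume to be positive. Some point of the
support is within $\sqrt V$ of $y$, so $h\leq\sqrt V+\delta<\tau$. Put
$x=\pi(y)$ and $v=x+\tau(y-x)/h$. By (R1), the support is at distance at least
$\tau-\delta$ from $v$. Then \eqref{eqn:variance} gives
$V+(\tau-h)^2\geq(\tau-\delta)^2$, and therefore
\[
h\leq\tau-\sqrt{(\tau-\delta)^2-V}
=\delta+\frac{V}{(\tau-\delta)+\sqrt{(\tau-\delta)^2-V}}.
\]
Since $\delta\leq3\tau/112$ and $V\leq9\tau^2/128$, the denominator exceeds
$1.9\,\tau$. Finally, $\frac1{14}+\frac3{8\cdot3.8}<0.18$.

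(ii) We have $V=\frac12\sum_{s,s'}\mu(s)\mu(s')\norm{s-s'}^2<\beta^2/2$. Taking
$v=s\in\supp\mu$ in \eqref{eqn:variance} gives $\norm{s-y}^2<\beta^2-V$, so
$\norm{s-y}<\beta-V/(2\beta)$. Add the bound of (i), and use
$1.9\,\tau>2\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
(i) Take $\beta=1$, so that $\tau\geq8/3$. By (R1), the distance from a point of
$\M$ has no critical point on $\M$ with value in $(0,2\tau)$. Hence, for
$x\in\M$, the set $A=\M\cap\B(x,2)$ is an open arc. Moreover, the distance from
any $s\in A$ increases along $A$ on both sides of $s$. By
Proposition~\ref{prop:local}(i), the coordinate $u_x$ vanishes on $A$ only at
$x$. It thus has opposite signs on the two sides of $x$.

Let $\sigma$ be a simplex whose convex hull meets $\pi^{-1}(x)$. One exists by
Lemma~\ref{lem:section}. Then $\sigma\subset A$, and $\sigma$ meets both closed
halves of $A$. Let $s_-$ and $s_+$ be the sample points nearest to $x$ on these
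closed halves. They lie on the subarc spanned by $\sigma$, so monotonicity of
the distances shows that $\sigma\cup\{s_-,s_+\}$ is a simplex.

The fiber of the shadow over $x$ is therefore star-shaped about the unique point
$\ell(x)$ of $[s_-,s_+]\cap\pi^{-1}(x)$. We have $\ell(x)=x$ for $x\in S$, and
otherwise
\[
\ell(x)=\frac{u_x(s_+)\,s_--u_x(s_-)\,s_+}{u_x(s_+)-u_x(s_-)}.
\]
So $\ell$ is a continuous section of $\pi$ whose image is the polygon. The
straight-line homotopy from $y$ to $\ell(\pi(y))$ proves (i).

(ii) For a finite subset of $\R^3$, the shadow projection is surjective on
$\pi_1$ \cite[Theorem I]{AFV}. Together with Lemma~\ref{lem:abstract}, this
shows that $\pi$ induces an isomorphism $\pi_1(\Sh_\beta(S))\cong\mathbb Z$.

Let $W$ be a regular neighborhood of the shadow contained in $\M^r$ for some
$r<\tau$. By Alexander duality, the total genus of $\partial W$ equals
$b_1(W)=1$. Thus $\partial W$ consists of one torus and some spheres, with one
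surface for each component of $\R^3\setminus W$.

Let $\widehat W$ be the union of $W$ with the bounded components of its
complement. It deformation retracts onto the union of the shadow with its
cavities. The complement of $\M^r$ is connected and unbounded, so
$\widehat W\subset\M^r$. Then $\pi$ is defined on $\widehat W$ and has the
section $g$, which gives $b_1(\widehat W)\geq1$. The connected surface
$\partial\widehat W$ must therefore be the torus. The other $k$ components of
$\partial W$ are spheres, and they bound balls by Alexander's theorem.

It follows that $\pi$ induces an isomorphism $\pi_1(\widehat W)\cong\mathbb Z$.
Since its complement is connected, $\widehat W$ is irreducible. By the sphere
theorem \cite{Hempel}, it is aspherical. So $\pi:\widehat W\to\M$ is a homotopy
equivalence. Removing the $k$ balls from $\widehat W$ gives
$W\simeq\S^1\vee\bigvee_k\S^2$.
\end{proof}

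\end{document}
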